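\documentclass[twocolumn,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sub-dynamics nested in the quantum dynamics of any number of coupled spins of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two qutrits with anisotropic exchange in longitudinal fields are known to behave, in a four-dimensional invariant subspace, as two non-interacting spin 1/2's. We solve the corresponding reduction problem for any number of spins, of arbitrary lengths, on any graph. For every connected network containing a spin $s\geq1$ we show that the dynamics in each parity subspace generates a full orthogonal, symplectic or special unitary algebra, selected by a simple rule. We then find all the field-independent ways in which a minimal invariant subspace splits into non-interacting subsystems. They include a many-body extension of the two-qutrit result, in which $2L$ qutrits behave as two independent quantum Ising models of $L$ spins each. For connected networks with generic parameters, allowing the mapping to depend on the parameters adds exactly one case, a spin 1/2 coupled to a spin 3/2. Finally, the five-dimensional dynamics of two qutrits without Ising coupling is reduced to that of two interacting spin 1/2's, for any anisotropy and any time dependence.
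\end{abstract}

\maketitle

\section{Introduction}

Coupled spins longer than $1/2$ describe molecular magnets, colour centres and multilevel trapped ions, and few exact results are available for their dynamics. One such result concerns two spin 1's with Hamiltonian ($\hbar=1$)
\begin{align}\label{pair}
H={}&\omega_1S_1^z+\omega_2S_2^z+\gamma^zS_1^zS_2^z\notag\\
&+\tfrac12\left(\gamma^+S_1^+S_2^++\gamma^-S_1^+S_2^-+\mathrm{h.c.}\right).
\end{align}
Grimaudo, Messina, Ivanov and Vitanov \cite{GMIV} showed that its Hilbert space splits into invariant subspaces of dimensions four and five, and that in the first one $H$ describes two non-interacting fictitious spin 1/2's.

This nesting has since been applied to Landau-Majorana-St\"uckelberg-Zener transitions \cite{GVM,GNMV} and to a two-qutrit Rabi model \cite{Rabi}. In those works the five-dimensional dynamics is treated when the total magnetization is conserved. For longer spins it was noted that the two invariant subspaces persist \cite{GMIV,GVM}, but the dynamics inside them was left undetermined.

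The reductions that a family of Hamiltonians admits are governed by the Lie algebra it generates \cite{Zeier}. For spin 1/2's these algebras have been classified on chains \cite{Wiersema}, on arbitrary graphs \cite{Kokcu}, and for arbitrary Pauli strings \cite{Aguilar,Gargiulo}. In particular, Ref.~\cite{Kokcu} finds orthogonal, symplectic and unitary algebras for anisotropic $XY$ couplings on branched graphs. The methods rely on the fact that two Pauli strings commute or anticommute, which fails for longer spins. Controllability results for larger collective spins, such as Ref.~\cite{AD}, use transverse fields, which destroy the invariant subspaces considered here.

In this paper we treat the model (\ref{pair}) for all spin lengths and all graphs. Our main result, Theorem~\ref{T1}, gives the dynamical algebra of every connected network containing a spin $s\geq1$. The result of Ref.~\cite{GMIV} is the entry $\fr{so}(4)=\fr{su}(2)\oplus\fr{su}(2)$ of this classification. We then determine all nestings of non-interacting subsystems, and exhibit one in a subspace of dimension $4^L$ for every $L$.

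Sections~\ref{model} and \ref{sym} introduce the model and its symmetries. Section~\ref{conn} derives the dynamical algebra and Sec.~\ref{nest} classifies the nestings. Section~\ref{five} returns to the five-dimensional subspace of two qutrits, and Sec.~\ref{end} concludes. Three combinatorial arguments are given in the Appendices.

\section{The Model}\label{model}

Consider $N$ spins of lengths $s_j\geq1/2$ on the vertices of a graph $G$, with
\begin{align}\label{H}
H={}&\sum_j\omega_jS_j^z+Z\notag\\
&+\frac12\sum_{ij\in G}\left(\gamma^+_{ij}S_i^+S_j^++\gamma^-_{ij}S_i^+S_j^-+\mathrm{h.c.}\right),
\end{align}
where $Z=\sum_{i<j}\gamma^z_{ij}S_i^zS_j^z$. The complex constants $\gamma_{ij}^\pm$ account for anisotropic exchange and for the dipolar and Dzyaloshinskii-Moriya terms that are invariant under a rotation of $\pi$ about $z$. For two qutrits, $\gamma^+$ and $\gamma^-$ are the $\gamma_1$ and $\gamma_2$ of Ref.~\cite{GMIV}.

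We assume that $\gamma^+_{ij}\gamma^-_{ij}\neq0$ on each edge of $G$. The real Ising couplings $\gamma^z_{ij}$ are arbitrary: they may vanish, and they may join any two spins. Unless stated otherwise, the couplings are fixed and only the fields $\omega_j$ vary.

The standard basis states $\ket m$, $m=(m_1,\dots,m_N)$, are labelled by the box $\Lambda=\prod_j\{-s_j,\dots,s_j\}$. We write $E_{ab}=\ket a\bra b$, denote the coordinate vectors by $e_j$, and identify diagonal operators with functions on $\Lambda$.

\section{Decomposition of $H$ based on symmetry}\label{sym}

The parity $K=(-1)^{\sum_j(s_j-m_j)}$ commutes with $H$. It divides $\Lambda$ into two \emph{sectors} $\Lambda_\kappa$, $\kappa=\pm$, which span subspaces $\mathcal H_\kappa$ of dimensions $d_\kappa$. We have $d_\pm=(|\Lambda|\pm1)/2$ if all spins are integer, and $d_\pm=|\Lambda|/2$ otherwise.

A \emph{step} is a transition $m\to m+\mu$ in $\Lambda$ with shift $\mu=\pm e_i\pm e_j$, $ij\in G$. If $G$ is connected and $N\geq2$, steps connect each sector (Appendix~\ref{AppA}). A subspace invariant under $H$ for all fields is invariant under each $S_j^z$, so it is spanned by basis states, and it is closed under steps. Hence $\mathcal H_\pm$ are then the minimal invariant subspaces.

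A second structure appears when the sites are divided into two sets $A$ and $B$. Put $S_A=\sum_{j\in A}s_j$, $S=\sum_js_j$, and
\begin{gather}
\Theta\ket m=\eta(m)\ket{-m},\quad \eta(m)=(-1)^{\sum_{j\in A}(s_j-m_j)},\notag\\
\theta(X)=-\Theta X^T\Theta^{-1}.
\end{gather}
Since $\Theta^T=(-1)^{2S_A}\Theta$, the map $\theta$ is an involution preserving commutators. It fixes $S_j^z$, and it fixes $S_i^\pm S_j^\pm$ (all four signs) when $i\in A$ and $j\in B$. It reverses the sign of $Z$, and of $S_i^\pm S_j^\pm$ when $i$ and $j$ are in the same set.

Split the operators commuting with $K$ as $\fr o\oplus\fr p$, with $\theta=1$ on $\fr o$ and $\theta=-1$ on $\fr p$, and let $\fr l=[\fr o,\fr o]$. For integer $S$, $\Theta$ preserves each sector and defines on it a symmetric or antisymmetric form. For half-odd $S$ it exchanges the sectors. Thus, over $\mathbb C$,
\begin{equation}\label{l}
\fr l=\begin{cases}
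\fr{so}(d_+)\oplus\fr{so}(d_-),&S\in\mathbb Z,\ S_A\in\mathbb Z,\\
\fr{sp}(d_+)\oplus\fr{sp}(d_-),&S\in\mathbb Z,\ S_A\notin\mathbb Z,\\
\fr{sl}(d_+),&S\notin\mathbb Z,
\end{cases}
\end{equation}
where the argument is always the matrix size. The diagonal elements of $\fr l$ are the odd functions with zero sum on each sector, and they form a Cartan subalgebra. The root vectors are the nonzero operators among
\begin{equation}\label{X}
X_{ab}=E_{ab}-\eta(a)\eta(b)E_{-b,-a},
\end{equation}
with $a\neq b$ in the same sector. The root of $X_{ab}$ is $f\mapsto f(a)-f(b)$, and $X_{ab}$ can vanish only if $b=-a$.

\section{Sub-dynamics of a connected network}\label{conn}

Let $\mathcal L$ be the real Lie algebra generated by the operators $iH$ for all values of the fields. We discard overall phases in each sector by passing to $\mathcal L'=[\mathcal L,\mathcal L]$. When $G$ is bipartite, $A$ and $B$ denote its sublattices. We call a sector $\Lambda_\kappa$ \emph{self-conjugate} if $G$ is bipartite, $S$ is an integer and $Z$ is constant on $\Lambda_\kappa$.

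\begin{theorem}\label{T1}
Let $G$ be connected, $N\geq2$ and $\max_js_j\geq1$. Then $\mathcal L'$ acts on $\mathcal H_\kappa$ as the defining representation of the compact algebra
\[
\begin{array}{ll}
\fr{so}(d_\kappa)&\text{if $\Lambda_\kappa$ is self-conjugate and $S_A\in\mathbb Z$},\\
\fr{sp}(d_\kappa)&\text{if $\Lambda_\kappa$ is self-conjugate and $S_A\notin\mathbb Z$},\\
\fr{su}(d_\kappa)&\text{otherwise}.
\end{array}
\]
Moreover, $\mathcal L'$ is the direct sum of these two algebras, unless $G$ is bipartite, $S\notin\mathbb Z$ and $Z=0$. In that case $\mathcal L'\cong\fr{su}(d_+)$, and the two sectors carry conjugate representations.
\end{theorem}

For example, open chains with $Z=0$ give
\[
\begin{array}{c|c}
\text{spins}&\mathcal L'\\\hline
(\frac12,1)&\fr{su}(3)\\
(1,1)&\fr{so}(5)\oplus\fr{so}(4)\\
(\frac12,\frac32)&\fr{sp}(4)\oplus\fr{sp}(4)\\
(\frac32,\frac32)&\fr{sp}(8)\oplus\fr{sp}(8)\\
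(1,1,1)&\fr{so}(14)\oplus\fr{so}(13)
\end{array}
\]
A chain of spin 1/2's with $Z=0$ has the free-fermion algebra $\fr{so}(2N)$ \cite{Wiersema}. By Theorem~\ref{T1}, one longer spin anywhere in the chain makes the dimension of the algebra exponential in $N$.

The theorem also describes all possible evolutions. A right-invariant control system on a compact connected Lie group is controllable when its generators generate the Lie algebra \cite{JS}. Hence, up to a phase in each sector, the propagators produced by piecewise constant fields fill exactly the group $\exp\mathcal L'$.

\subsection{Separation of the transitions}

To prove the theorem we work with the complexification $\fr g$ of $\mathcal L$, which is closed under the adjoint. Let $\fr h$ be the space of diagonal operators in $\fr g$. Since
\[
[f,E_{ab}]=\bigl(f(a)-f(b)\bigr)E_{ab},
\]
we have the following \emph{splitting rule}, familiar in quantum control \cite{Altafini}. Group the matrix elements of $X\in\fr g$ according to the increments $f(a)-f(b)$ of any set of functions $f\in\fr h$. Then each group separately is an element of $\fr g$.

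The functions $m_j$ belong to $\fr h$. Splitting $H$ with them shows that $\fr g$ is generated by the $S_j^z$, by $Z$, and by the individual operators $S_i^\pm S_j^\pm$ with $ij\in G$. Setting $c_j=s_j(s_j+1)-m_j^2$, so that $S_j^\pm S_j^\mp=c_j\pm m_j$, we find
\begin{equation}\label{comm}
[S_i^+S_j^\pm,S_i^-S_j^\mp]=2(m_ic_j\pm c_im_j).
\end{equation}
Therefore
\begin{equation}\label{cubic}
m_i^2m_j,\ m_im_j^2\in\fr h\qquad(ij\in G).
\end{equation}

Consider a step with shift $e_i+\varepsilon e_j$, $\varepsilon=\pm1$, whose midpoint has coordinates $u$ and $\varepsilon w$ at the sites $i$ and $j$. The increments of the two functions (\ref{cubic}) are $\varepsilon(\alpha+\frac14)$ and $\beta+\frac14$, where $\alpha=u^2+2uw$ and $\beta=w^2+2uw$. The identity
\begin{align}\label{square}
&\bigl[\sqrt3(u+w)+i(u-w)\bigr]^2\notag\\
&\qquad=2(\alpha+\beta)+2\sqrt3\,i(\alpha-\beta)
\end{align}
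shows that these increments determine $(u,w)$ up to a common sign, whatever the spin lengths.

\subsection{Trees without Ising couplings}

Suppose that $G$ is a tree and $Z=0$. Then $\fr g\subseteq\fr o$, so every $f\in\fr h$ is odd. The \emph{mirror} of a step $b\to a$ is $-a\to-b$. It has the same shift, the opposite midpoint, and the same increments for all $f\in\fr h$. We call the tree \emph{resolved} if any two steps with the same increments are equal or are mirrors of each other.

For a resolved tree we claim that
\begin{equation}\label{incl}
\fr l\subseteq\fr g.
\end{equation}
Write $a\sim b$ when $X_{ab}$ is a root vector lying in $\fr g$. This relation is symmetric and is invariant under $(a,b)\to(-a,-b)$. By the splitting rule it holds for every step. If $a\sim b\sim c$, $a\neq c$ and $X_{ac}\neq0$, then $a\sim c$, because two root vectors whose roots add up to a root have a nonzero commutator.

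Given a root vector $X_{ac}$, take a shortest chain $a=a_0\sim\dots\sim a_r=c$, which exists by connectivity. If $r\geq2$, minimality forces $X_{a_0a_2}=0$. Then $a_2=-a_0$ and $r\geq3$, and likewise $a_3=-a_1$. But now $a_1\sim a_2$ implies $a_3\sim a_0$, which shortens the chain. So $r=1$. The root vectors generate $\fr l$, and (\ref{incl}) follows.

Equation~(\ref{square}) shows that every pair of spins is resolved. Appendix~\ref{AppB} proves that attaching a leaf to a resolved tree, with at least two sites and a spin $s\geq1$, gives a resolved tree. By induction, (\ref{incl}) holds for all trees with $N\geq2$ containing such a spin.

\subsection{General networks}

Choose a spanning tree of $G$ and use its sublattices to define $\theta$. The generators associated with the tree lie in $\fr g$, so (\ref{incl}) still holds, and $\fr g\cap\fr p$ is an $\fr l$-submodule of $\fr p$.

For integer $S$, the module $\fr p$ is the sum of $\mathrm{span}(1,K)$ and of two inequivalent nontrivial irreducible modules, one for each sector. These are the traceless symmetric tensors for $\fr{so}(d_\kappa)$ and the traceless antisymmetric tensors for $\fr{sp}(d_\kappa)$; here $d_\kappa\geq4$. Consequently, if an element of $\fr g\cap\fr p$ is not a scalar on $\mathcal H_\kappa$, then $\fr g\supseteq\fr{sl}(\mathcal H_\kappa)$.

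For half-odd $S$, the module $\fr p$ is the sum of the scalars and of one adjoint module. Any non-scalar element of $\fr g\cap\fr p$ then gives $\fr g\supseteq\fr{sl}(\mathcal H_+)\oplus\fr{sl}(\mathcal H_-)$.

If $G$ is not bipartite, some edge $ij$ lies within one sublattice of the tree. The operator $S_i^+S_j^+\in\fr g\cap\fr p$ is non-scalar on both sectors, since a third spin can adjust the parity. If $G$ is bipartite, the only generator that can lie outside $\fr o$ is $Z\in\fr p$. Being traceless, $Z$ is a scalar on the whole space only if $Z=0$.

In every case, therefore, $\fr s\subseteq\fr g\subseteq\fr s+\mathrm{span}(1,K)$, where $\fr s$ is the complexification of the algebra stated in the theorem. Since $\fr s$ is semisimple, $[\fr g,\fr g]=\fr s$. Taking anti-Hermitian parts completes the proof of Theorem~\ref{T1}.

\section{Nested non-interacting sub-dynamics}\label{nest}

Let $G$ and the spin lengths now be arbitrary, and let $V$ be a minimal invariant subspace. A \emph{nesting} is a field-independent unitary identification $V\cong V'\otimes V''$, with both dimensions at least two, such that for all fields
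\begin{equation}\label{split}
H|_V=H'\otimes1+1\otimes H''.
\end{equation}
The factors are virtual subsystems in the sense of Ref.~\cite{Zanardi}. We shall use the following fact, proved in Appendix~\ref{AppC}.

\begin{lemma}\label{array}
Let $G$ be connected and $N\geq2$. Suppose that the points of $\Lambda_\kappa$ are arranged in a rectangular array with at least two rows and two columns. Call a function additive if it is the sum of a function of the row and a function of the column. If all the $m_j$ and all the functions (\ref{cubic}) are additive, then $N=2$ and $d_\kappa=4$. Thus either the spins are $(1,1)$ and $\kappa=-$, or they are $(\frac12,\frac32)$.
\end{lemma}

\subsection{Classification of the nestings}

Call a connected component of $G$ with at least two sites a \emph{cluster}. Different clusters may interact through $Z$. By Sec.~\ref{sym}, $V$ is specified by the parity of each cluster and the value of $m_j$ at each isolated vertex. It is the tensor product of the chosen cluster sectors.

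For a cluster of two qutrits with $\kappa=-$ we use the mapping of Ref.~\cite{GMIV}, which sends $\ket{1,0}$, $\ket{0,1}$, $\ket{0,-1}$, $\ket{-1,0}$ to $\ket{++}$, $\ket{+-}$, $\ket{-+}$, $\ket{--}$. In terms of the Pauli matrices $\sigma$ and $\tau$ of the two fictitious spins, with $\sigma^+=\ket+\bra-$, it reads
\begin{equation}\label{map}
\begin{aligned}
S_1^z+S_2^z&=\sigma^z,&\tfrac12S_1^+S_2^+&=\sigma^+,\\
S_1^z-S_2^z&=\tau^z,&\tfrac12S_1^+S_2^-&=\tau^+.
\end{aligned}
\end{equation}
We count such a cluster as two \emph{units}, $\sigma$ and $\tau$, and every other cluster sector as one unit. Then $V=\bigotimes_bV_b$, where $b$ runs over the units. Each $S_j^z$ is a sum of one-unit operators, so
\begin{equation}
H|_V=\sum_bH_b+\sum_{b<c}W_{bc}.
\end{equation}
The two-unit terms $W_{bc}$ come from $Z$ alone, and are fixed by requiring both partial traces to vanish.

\begin{theorem}\label{T2}
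Up to changes of basis in $V'$ and $V''$, the nestings of $V$ are exactly the divisions of the units into two nonempty groups such that $W_{bc}=0$ whenever $b$ and $c$ are in different groups. In particular, for connected $G$ a nesting exists only for two qutrits with $\kappa=-$.
\end{theorem}

Every such division is clearly a nesting. For the converse, we first show that $\fr g|_V$ contains, for each unit $b$, a simple algebra $\fr k_b$ acting irreducibly on $V_b$ and trivially on the other units. For $\sigma$ and $\tau$ this follows from Eq.~(\ref{map}).

For any other unit, take the algebra generated on $V_b$ by the $S_j^z$ and $S_i^\pm S_j^\pm$ of its cluster, and let $\fr k_b$ be its semisimple part. It acts irreducibly. If it were not simple, $V_b$ would be a tensor product of two nontrivial factors on which the whole algebra acts as in Eq.~(\ref{split}). Its commuting diagonal elements would have a common product eigenbasis, with additive eigenvalues. This basis is the standard one, because the joint spectrum of the $S_j^z$ is simple. Lemma~\ref{array} then leaves only the pair $(\frac12,\frac32)$, whose algebra is $\fr{sp}(4)$ by Theorem~\ref{T1} and is simple.

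Now assume Eq.~(\ref{split}). Each element of $\fr k=\bigoplus_b\fr k_b$ acts as $X'\otimes1+1\otimes X''$, with $X'$ and $X''$ traceless. Suppose that some $\fr k_b$ acts nontrivially, hence faithfully, on both factors. For a basis $X_r$ of $\fr k_b$ orthonormal under the Killing form, $\sum_rX'_r\otimes X''_r$ is then nonzero and traceless, and it commutes with $\fr k$. This contradicts Schur's lemma, since $V$ is irreducible under $\fr k$.

So each $\fr k_b$ acts on one factor only. Its products span all operators on $V_b$. Comparing dimensions, $V'$ and $V''$ are the tensor products of two complementary groups of units. Equation~(\ref{split}) then forces $W_{bc}=0$ between the groups, which proves Theorem~\ref{T2}.

\subsection{Two Ising models nested in $2L$ qutrits}

By Theorem~\ref{T2}, the only clusters that a nesting can cut are qutrit pairs. Arbitrarily many interacting pairs can, however, be cut at once. Take $L$ pairs $(a1,a2)$, $a=1,\dots,L$, each with its own Hamiltonian (\ref{pair}), and couple them by
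\begin{align}
\sum_{a<b}\Bigl[&J_{ab}\,(S^z_{a1}S^z_{b1}+S^z_{a2}S^z_{b2})\notag\\
&+J'_{ab}\,(S^z_{a1}S^z_{b2}+S^z_{a2}S^z_{b1})\Bigr].
\end{align}
Consider the $4^L$-dimensional subspace in which every pair has $\kappa=-$. On substituting Eq.~(\ref{map}), the products $S^z_{a1}S^z_{a2}$ vanish and all terms $\sigma^z_a\tau^z_b$ cancel. We obtain $H=H_\sigma\otimes1+1\otimes H_\tau$, with
\begin{subequations}
\begin{align}
H_\sigma={}&\sum_a\Bigl[\tfrac12\Omega_a^+\sigma_a^z+(\gamma_a^+\sigma_a^++\mathrm{h.c.})\Bigr]\notag\\
&+\sum_{a<b}J^+_{ab}\sigma^z_a\sigma^z_b,\\
H_\tau={}&\sum_a\Bigl[\tfrac12\Omega_a^-\tau_a^z+(\gamma_a^-\tau_a^++\mathrm{h.c.})\Bigr]\notag\\
&+\sum_{a<b}J^-_{ab}\tau^z_a\tau^z_b,
\end{align}
\end{subequations}
where $\Omega_a^\pm=\omega_{a1}\pm\omega_{a2}$ and $J^\pm_{ab}=(J_{ab}\pm J'_{ab})/2$. These are two non-interacting quantum Ising models, whose graphs, couplings and fields can be chosen independently. The identity holds for any time dependence of the parameters.

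For an open ladder, with nearest-neighbour couplings and fields on the first rung only, both models are solvable by the Jordan-Wigner method \cite{LSM}. Rotate each $\sigma_a$ about $z$ to make $\gamma_a^+$ positive, and introduce the Majorana operators
\begin{gather*}
\psi_0=\prod_b\sigma_b^x,\\
\psi_{2a-1}=\sigma_a^y\prod_{b>a}\sigma_b^x,\qquad
\psi_{2a}=\sigma_a^z\prod_{b>a}\sigma_b^x.
\end{gather*}
Then $H_\sigma=-i\sum_{r=1}^{2L}t^+_r\psi_{r-1}\psi_r$, and similarly for $H_\tau$ with $t^-$, where
\[
t^\pm=\bigl(\tfrac12\Omega_1^\pm,|\gamma_1^\pm|,J^\pm_{12},|\gamma_2^\pm|,\dots,J^\pm_{L-1,L},|\gamma_L^\pm|\bigr).
\]
The symmetric tridiagonal matrix with zero diagonal and off-diagonal $t^\pm$ has one zero eigenvalue and $L$ pairs $(\epsilon_k^\pm,-\epsilon_k^\pm)$. An orthogonal rotation of the $\psi_r$ gives the $4^L$ energies
\begin{equation}
E=\sum_{k=1}^L\bigl(n_k\epsilon_k^++n'_k\epsilon_k^-\bigr),\qquad n_k,n_k'=\pm1,
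\end{equation}
which are those of $2L$ free spin 1/2's. For $L=1$ this is the spectrum found in Ref.~\cite{GMIV}.

The use of conserved rung parities follows the solution of spin-1/2 Heisenberg-Ising ladders \cite{VS}, where each sector yields a single Ising chain. The spin-1 ladder with isotropic rungs and $J=J'$, which reduces to a classical chain, was solved in Ref.~\cite{SMM}.

\subsection{Mappings that depend on the parameters}

For a time-independent Hamiltonian one may let the identification in Eq.~(\ref{split}) depend on all the parameters. Its existence is then a property of the spectrum alone (see also Ref.~\cite{LS}): the eigenvalues must form an additive array. We regard as free parameters the fields, the $\gamma^\pm_{ij}$, and the $\gamma^z_{ij}$ on any prescribed, possibly empty, set of pairs. The other $\gamma^z_{ij}$ are zero.

\begin{theorem}\label{T3}
Let $G$ be connected and $N\geq2$. The Hamiltonian $H|_{\mathcal H_\kappa}$ is unitarily equivalent to one of the form (\ref{split}) for all parameter values in two cases: two qutrits with $\kappa=-$, and the pair $(\frac12,\frac32)$ without Ising coupling, in either sector. In every other case this happens only on a set of parameters of measure zero.
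\end{theorem}

The first case is Eq.~(\ref{map}). In the second, $\theta(H)=H$ and $\Theta$ preserves the sectors. Each sector thus has a spectrum $\{\pm E,\pm E'\}$, which is that of $\frac12(E+E')\sigma^z+\frac12(E-E')\tau^z$.

For the last statement, arrange the eigenvalues in an array $E_{pq}$ with at least two rows and two columns, and sum the squares of all combinations $E_{pq}-E_{pq'}-E_{p'q}+E_{p'q'}$. The product of these sums over all arrangements is a symmetric polynomial in the eigenvalues, hence a polynomial in the real parameters. Either its zeros have measure zero, or it vanishes identically.

Suppose that it vanishes identically. Near a point with zero couplings and rationally independent fields, the eigenvalues are analytic functions $E_m$, $m\in\Lambda_\kappa$. One factor of the product must vanish identically there. So $E_m$ and all its Taylor coefficients are additive for one fixed array.

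At zero coupling $E_m=\sum_j\omega_jm_j$, so each $m_j$ is additive. By second-order perturbation theory and Eq.~(\ref{comm}), the coefficient of $(\mathrm{Re}\,\gamma_{ij}^\pm)^2$ is
\[
\frac{m_ic_j\pm c_im_j}{2(\omega_i\pm\omega_j)}.
\]
Hence the functions (\ref{cubic}) are additive, and Lemma~\ref{array} applies.

It remains to exclude the pair $(\frac12,\frac32)$ with free $\gamma^z$, for which the first-order coefficient $m_1m_2$ would be additive too. Additivity of $m$ places $m$ and $-m$ at opposite corners of the $2\times2$ array. But $|m_1m_2|$ equals $3/4$ on one diagonal and $1/4$ on the other, so the even function $m_1m_2$ is not additive. This proves Theorem~\ref{T3}.

\section{Five dimensional dynamics of two qutrits}\label{five}

For the model (\ref{pair}), Theorem~\ref{T1} gives $\fr{su}(5)$ on $\mathcal H_+$ when $\gamma^z\neq0$. This algebra has no nontrivial representation of dimension less than five. When $\gamma^z=0$ it gives $\fr{so}(5)$, and the classical isomorphism $\fr{so}(5)\cong\fr{sp}(4)$ leads to two fictitious spin 1/2's. With $\Omega^\pm=\omega_1\pm\omega_2$, their Hamiltonian is
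\begin{align}\label{aux}
h={}&\tfrac12\Omega^+\sigma^z+\tfrac12\Omega^-\tau^z\notag\\
&+\tfrac1{\sqrt2}\left(\gamma^+\sigma^++\gamma^-\sigma^z\tau^++\mathrm{h.c.}\right).
\end{align}

To verify this, let $v_1,\dots,v_4$ be $\ket{++}$, $\ket{+-}$, $\ket{-+}$, $\ket{--}$, put $v_{ab}=(v_a\otimes v_b-v_b\otimes v_a)/\sqrt2$, and identify
\begin{gather}
\ket{1,1}=v_{12},\quad\ket{1,-1}=-v_{13},\notag\\
\ket{0,0}=(v_{14}-v_{23})/\sqrt2,\notag\\
\ket{-1,1}=v_{24},\quad\ket{-1,-1}=v_{34}.\label{wedge}
\end{gather}
Let each operator $X$ act as $X\otimes1+1\otimes X$. The first line of Eq.~(\ref{aux}) gives the energies $\omega_1m_1+\omega_2m_2$. The other terms act as
\begin{align*}
\sigma^+/\sqrt2:&\quad\ket{-1,-1}\to\ket{0,0}\to\ket{1,1},\\
\sigma^z\tau^+/\sqrt2:&\quad\ket{-1,1}\to\ket{0,0}\to\ket{1,-1},
\end{align*}
with unit amplitudes. They have no other matrix elements in the antisymmetric subspace, where both annihilate $v_{14}+v_{23}$. They therefore reproduce $\frac12S_1^+S_2^+$ and $\frac12S_1^+S_2^-$.

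It follows that, if $i\dot u=hu$ and $u(0)=1$, the propagator in $\mathcal H_+$ is the restriction of $u\otimes u$ to the states (\ref{wedge}). This holds for any time dependence of $\omega_1$, $\omega_2$ and $\gamma^\pm$, whereas the spin-1 description used in Refs.~\cite{GMIV,GVM,GNMV} requires $\gamma^+=0$. The interaction in Eq.~(\ref{aux}) cannot be removed by a field-independent change of basis, because $\fr{so}(5)$ has dimension ten and $\fr{su}(2)\oplus\fr{su}(2)$ has dimension six.

\section{Conclusive remarks}\label{end}

We have determined the dynamical algebra of anisotropic exchange networks in longitudinal fields, for every connected graph containing a spin longer than 1/2. It depends only on the sector dimensions, on whether the graph is bipartite, on whether the spin sums of the sublattices are integer, and on whether the Ising energy is constant in each sector.

The two-qutrit nesting is the only place where this classification produces a non-simple algebra in a sector. It has no field-independent analogue for longer spins or larger connected networks. It does extend to arbitrarily many Ising-coupled qutrit pairs, and Theorem~\ref{T2} lists all such extensions.

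Our classification concerns minimal invariant subspaces and assumes $\gamma^+_{ij}\gamma^-_{ij}\neq0$ on each edge. Networks that conserve the magnetization fall outside it and can have further symmetries, such as the hidden $SU(2)$ of the spin-1 $XY$ chain \cite{KHN}. Finding their nestings is a natural next problem.

\appendix

\section{Connectivity of the sectors}\label{AppA}

Put $n_j=s_j-m_j$ and choose a rooted spanning tree. Treat the sites other than the root in order of decreasing distance from it. Each $n_j$ can be lowered to zero by steps on the edge to its parent, since the parent can always move up or down. For the root and one of its neighbours, the steps $(n,0)\to(n-1,1)\to(n-2,0)$ then reduce the root value to $0$ or $1$. The final state depends only on the parity.

\section{Attaching a spin to a resolved tree}\label{AppB}

Let $T'$ be a resolved tree with at least two sites and a spin $s\geq1$. Denote its box, its spin sum and its algebra (\ref{l}) by $\Lambda'$, $S'$ and $\fr l'$. Attach a new spin $k$ to the site $j$, and write $m=(x,n)$ with $x\in\Lambda'$ and $n=m_k$. By Eq.~(\ref{incl}), the algebra $\fr g$ of the new tree contains $\fr l'\otimes1$. In particular, $\fr h$ contains the space $\fr h'$ of odd functions of $x$ with zero sum on each sector of $\Lambda'$.

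The smallest possible $T'$ are $(\frac12,1)$, with $|\Lambda'|=6$, and $(\frac12,\frac32)$, with $|\Lambda'|=8$. All others have $|\Lambda'|\geq9$. Hence
\begin{equation}\label{size}
\begin{aligned}
&|\Lambda'_\pm|\geq4&&\text{if }S'\in\mathbb Z,\\
&|\Lambda'_\pm|=3\text{ or }|\Lambda'_\pm|\geq5&&\text{if }S'\notin\mathbb Z.
\end{aligned}
\end{equation}
This is where the spin $s\geq1$ is needed. With $\delta_x$ the indicator function of $x$, put $\varphi_x=\delta_x-\delta_{-x}$ and $\chi_x=\delta_x+\delta_{-x}$.

\emph{(i) If $x\to x+\nu$ and $z\to z+\nu$, with $\nu\neq0$, have the same increments on $\fr h'$, their midpoints $y$ and $y^*$ satisfy $y^*=\pm y$.}

The odd function $F=\varphi_{x+\nu}-\varphi_x-\varphi_{z+\nu}+\varphi_z$ is orthogonal to $\fr h'$. If $S'\in\mathbb Z$, then $\fr h'$ contains all odd functions, so $F=0$. Otherwise $F$ is an integer constant on $\Lambda'_+$, where it is also a signed sum of four indicators of points. Its sum over $\Lambda_+'$ is thus $0$, $\pm2$ or $\pm4$, and Eq.~(\ref{size}) again forces $F=0$.

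The equation $F=0$ says that $\chi_y-\chi_{y^*}$, as a function on real space, is invariant under translation by $\nu$. Having finite support, it vanishes. This proves (i).

\emph{(ii) For $x\in\Lambda'$ and any neighbour $\tilde x=x\pm e_j\in\Lambda'$,}
\begin{equation}\label{new}
(\chi_x+\chi_{\tilde x})\,n\in\fr h,\qquad(\varphi_{\tilde x}-\varphi_x)\,c_k\in\fr h.
\end{equation}

By symmetry take $\tilde x=x+e_j$, and let $Y=E_{\tilde xx}+E_{-x,-\tilde x}$. The two corresponding matrix elements of $S_j^+$ are equal. Splitting $S_j^+S_k^\pm$ with $\fr h'$ and using (i) therefore gives $YS_k^\pm\in\fr g$. Now
\[
[YS_k^\pm,Y^\dagger S_k^\mp]=[Y,Y^\dagger]\,c_k\pm\{Y,Y^\dagger\}\,n.
\]
Here $[Y,Y^\dagger]=\varphi_{\tilde x}-\varphi_x$ and $\{Y,Y^\dagger\}=\chi_x+\chi_{\tilde x}$, both multiplied by $2$ if $\tilde x=-x$. This proves (ii).

\emph{(iii) If $x'\neq\pm x$, there is a function $g$ on $\Lambda'$ with $g(x)\neq g(x')$ and $g\,n\in\fr h$.}

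Start with $g=\chi_x+\chi_{\tilde x}$. If $\tilde x\neq\pm x'$, then $g(x)>0=g(x')$. Otherwise $g=\chi_x+\chi_{x'}$. If $x$ or $x'$ is zero, the two values are $2$ and $1$, and we are done.

In the remaining case, choose $b\notin\{0,\pm x,\pm x'\}$ in the sector of $x'$. Such a point exists by Eq.~(\ref{size}). Indeed, for $S'\notin\mathbb Z$ this sector contains exactly two of the excluded points. For $S'\in\mathbb Z$ it contains at most three, since $\pm x$ lie in the other sector.

The operator $\exp[\frac\pi2(X_{x'b}-X_{x'b}^\dagger)]$, with $X_{x'b}\in\fr l'$, is a signed permutation exchanging $x'\leftrightarrow b$ and $-x'\leftrightarrow-b$. Conjugation by it preserves $\fr g$ and turns $g\,n$ into $(\chi_x+\chi_b)\,n$. The function $\chi_x+\chi_b$ has the required property.

\emph{(iv) The new tree is resolved.}

Take two steps with the same increments. They have the same shift $(\nu,\varepsilon)$, where $\nu\neq0$ and $\varepsilon\in\{0,\pm1\}$. By (i), after replacing one of them by its mirror if necessary, their midpoints are $(y,v)$ and $(y,v^*)$. Put $x=y-\nu/2$ and $x'=y+\nu/2$.

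If $y\neq0$, then $x'\neq\pm x$. With $g$ from (iii), the increment of $g\,n$ along the first step is
\[
v\,[g(x')-g(x)]+\tfrac\varepsilon2\,[g(x')+g(x)].
\]
This determines $v$, so the steps coincide.

If $y=0$, it suffices to show that $v^*=\pm v$. For $\varepsilon\neq0$ the steps are on the edge $jk$, and this follows from Eq.~(\ref{square}). For $\varepsilon=0$, the points $x$ and $x'=-x$ lie in one sector of $\Lambda'$, and $\pm\tilde x$ lie in the other. The second function in Eq.~(\ref{new}) then has increment $2[s_k(s_k+1)-v^2]$, which determines $v^2$. This completes the proof.

\section{Proof of Lemma \ref{array}}\label{AppC}

Fix an edge $ij$. By additivity, the point in row $p$ and column $q$ has $(m_i,m_j)=\xi_p+\zeta_q$, for some vectors $\xi_p,\zeta_q\in\mathbb R^2$. Let $P=\{\xi_p\}$ and $Q=\{\zeta_q\}$, so that $P+Q$ is the projection of $\Lambda_\kappa$ on the sites $i,j$.

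This projection does not lie on a line. For $N\geq3$ it is the full two-site box. For $N=2$, the bound $d_\kappa\geq4$ implies that one spin, say $s_i$, is at least $1$. Then every value of $m_j$ occurs, and one of them occurs with two values of $m_i$.

Take $\xi,\xi'\in P$ and $\zeta,\zeta'\in Q$. Their four sums form a parallelogram with sides $a=\xi'-\xi$ and $b=\zeta'-\zeta$, and with centre $r=(\xi+\xi'+\zeta+\zeta')/2$. The alternating sum over its vertices vanishes for an additive function. For a cubic polynomial it equals the Hessian at $r$ evaluated on $(a,b)$. With $\lambda=a_ib_j$ and $\lambda'=a_jb_i$, the functions (\ref{cubic}) give
\[
\begin{pmatrix}\lambda+\lambda'&a_ib_i\\a_jb_j&\lambda+\lambda'\end{pmatrix}
\begin{pmatrix}r_i\\r_j\end{pmatrix}=0.
\]
The determinant is $\lambda^2+\lambda\lambda'+\lambda'^2$. If $a$ and $b$ are linearly independent, then $\lambda\neq\lambda'$, the determinant is positive, and $r=0$.

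Suppose that $P$ and $Q$ both have at least two points. Since $P+Q$ does not lie on a line, we can choose $a$ and $b$ independent. If $P$ had a third point $\xi''$, one of $\xi''-\xi$ and $\xi''-\xi'$ would be independent of $b$, say the first. Both parallelograms would be centred at zero, giving $\xi''=\xi'$. The same argument applies to $Q$. Hence $|P|=|Q|=2$ and $|P+Q|=4$.

For $N=2$ the projection is injective. So $P$ and $Q$ do have at least two points each, and $d_\kappa=4$.

For $N\geq3$ there are two possibilities on each edge. Either $P$ or $Q$ is a single point, or the two-site box has four points and is a square with sides $a,b$ along the axes. In both cases each of $m_i$ and $m_j$ depends on the row only or on the column only. Every site lies on an edge, so the sites fall into two sets accordingly, and both sets are nonempty. Then $\Lambda_\kappa$ is the Cartesian product of its projections on the two sets. Each projection is a full box, so $\Lambda_\kappa=\Lambda$, a contradiction.

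\begin{thebibliography}{99}
\bibitem{GMIV} R. Grimaudo, A. Messina, P. A. Ivanov and N. V. Vitanov, J. Phys. A \textbf{50}, 175301 (2017); arXiv:1607.00799.
\bibitem{GVM} R. Grimaudo, N. V. Vitanov and A. Messina, arXiv:1901.00322.
\bibitem{GNMV} R. Grimaudo, H. Nakazato, A. Messina and N. V. Vitanov, arXiv:2006.00229.
\bibitem{Rabi} R. Grimaudo, A. S. M. de Castro, G. Falci, A. Messina, E. Paladino and N. V. Vitanov, arXiv:2604.20371.
\bibitem{Zeier} R. Zeier and T. Schulte-Herbr\"uggen, J. Math. Phys. \textbf{52}, 113510 (2011).
\bibitem{Wiersema} R. Wiersema, E. K\"okc\"u, A. F. Kemper and B. N. Bakalov, npj Quantum Inf. \textbf{10}, 110 (2024).
\bibitem{Kokcu} E. K\"okc\"u, R. Wiersema, A. F. Kemper and B. N. Bakalov, arXiv:2409.19797.
\bibitem{Aguilar} G. Aguilar, S. Cichy, J. Eisert and L. Bittel, arXiv:2408.00081.
\bibitem{Gargiulo} R. Gargiulo, P. Herringer and R. Zeier, arXiv:2606.09773.
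\bibitem{AD} F. Albertini and D. D'Alessandro, arXiv:2006.11402.
\bibitem{JS} V. Jurdjevic and H. J. Sussmann, J. Differential Equations \textbf{12}, 313 (1972).
\bibitem{Altafini} C. Altafini, J. Math. Phys. \textbf{43}, 2051 (2002).
\bibitem{Zanardi} P. Zanardi, Phys. Rev. Lett. \textbf{87}, 077901 (2001).
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\bibitem{VS} T. Verkholyak and J. Stre\v{c}ka, arXiv:1204.1008; arXiv:1303.5537.
\bibitem{SMM} J. Stre\v{c}ka, F. Michaud and F. Mila, arXiv:1305.6703.
\bibitem{LS} N. Loizeau and D. Sels, arXiv:2409.01391.
\bibitem{KHN} A. Kitazawa, K. Hijii and K. Nomura, J. Phys. A \textbf{36}, L351 (2003).
\end{thebibliography}

\end{document}
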